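\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ham}{\mathcal{HAM}}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\ex}{ex}

\begin{document}

\title[Exact exponents for powers of Hamiltonian cycles]{Exact exponents for powers of Hamiltonian cycles in randomly augmented P\'osa--Seymour graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
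How many random edges must be added to a graph with minimum degree $(\frac k{k+1}+\eps)n$ to create the $m$-th power of a Hamiltonian cycle, $m>k$? For large $m$, Antoniuk, Dudek, and Ruci\'nski bounded the relevant exponent from both sides and conjectured its value. We determine it for all $m>8k^3+2k^2+6k$. For each $k\ge2$ the conjecture fails on a set of $m$ of density $(k^2-k)/(k^2+1)$. We also prove that every pair $(k,m)$ has a threshold or an over-threshold, whose exponent is given by a coloring problem. We solve that problem in closed form unless $k\ge3$ and $m$ lies roughly between $4k^3$ and $8k^3$, where the formula can fail. Finally, for large $m$ we find the exponent for each small fixed $\eps$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{randomly augmented} (or \emph{perturbed}) graph is the union of a fixed $n$-vertex graph $G$ and the binomial random graph $G(n,p)$ on the same vertices. The model is due to Bohman, Frieze, and Martin~\cite{BFM}. They showed that if $G$ has linear minimum degree, then $p=C/n$ makes the union Hamiltonian asymptotically almost surely (a.a.s.).

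Joining all pairs at distance at most $m$ in a path or a cycle produces its $m$-th power, called an \emph{$m$-path} or an \emph{$m$-cycle}. Let $\ham_n^m$ be the family of $n$-vertex graphs with a spanning $m$-cycle. Koml\'os, S\'ark\"ozy, and Szemer\'edi~\cite{KSS} confirmed the P\'osa--Seymour conjecture for large $n$: minimum degree $\frac k{k+1}n$ implies membership in $\ham_n^k$. Our subject is the number of random edges needed to raise the power from $k$ to $m$. For smaller minimum degrees see~\cite{BPSS,NP}. Throughout, $m>k\ge1$ are fixed integers.

\subsection{Two kinds of thresholds: known results}

Say that $p=p(n)$ \emph{suffices at $\eps$} if $\mathbb P(G\cup G(n,p)\in\ham_n^m)\to1$ for every sequence of graphs with $\delta(G)\ge(\frac k{k+1}+\eps)n$. Say that $p$ \emph{fails at $\eps$} if this probability tends to $0$ for some such sequence.

\begin{dfn}[\cite{ADR1,ADR2}]\label{def}
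A function $d(n)$ is the \emph{$(k,m)$-Dirac threshold} $d_{k,m}(n)$ if at every $\eps>0$ some $Cd(n)$ suffices, while at some $\eps>0$ some $cd(n)$ with $c>0$ fails.

A number $\eta>0$ is the \emph{$(k,m)$-Dirac over-exponent} $\bar\eta_{k,m}$ if at every $\eps>0$ some $n^{-\eta-\mu}$ with $\mu>0$ suffices, while for every $\mu>0$ the function $n^{-\eta-\mu}$ fails at some $\eps>0$. Then $n^{-\eta}$ is called the \emph{over-threshold}.
\end{dfn}

Unlike~\cite{ADR2}, we do not require $\eta$ to be rational. It is rational in every case that we evaluate.

Dudek, Reiher, Ruci\'nski, and Schacht~\cite{DRRS} found that $d_{k,k+1}(n)=1/n$. This was extended to $m\le2k+1$ in~\cite{ADRRS,NT}, and further thresholds of the form $n^{-2/\ell}$ were obtained in~\cite{ADRRS}. Antoniuk, Dudek, and Ruci\'nski settled the case $k=1$ in~\cite{ADR1} and turned to $k\ge2$ in~\cite{ADR2}. To state their result, let
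\[
f(x)=\frac1x\left(\binom x2+\binom{m-kx+1}2\right).
\]
This function is minimized over the positive reals at $\lambda_{k,m}=\sqrt{m(m+1)/(k^2+1)}$. Let $\ell_{k,m}$ minimize it over the positive integers.

\begin{theorem}[{\cite[Theorem 1.6]{ADR2}}]\label{old}
Let $k\ge2$ and let $m$ be sufficiently large. If $\bar\eta_{k,m}$ exists, then $1/f(\ell_{k,m})\le\bar\eta_{k,m}\le1/f(\lambda_{k,m})$.
\end{theorem}

They conjectured that the lower bound is the truth for all large $m$ \cite[Conjecture 6.1]{ADR2}. They also settled all pairs with $k\in\{2,3\}$ and $m\le20$ other than $(2,19)$.

\subsection{New results}

Let $b(x)=\sum_{j\ge1}(x-j)_+$. This convex function vanishes for $x\le1$, equals $\binom x2$ at nonnegative integers, and is linear in between. For real $\kappa>0$ and $x\ge1$ put
\[
g_\kappa(x)=\frac{b(x)+b(m-\kappa x+1)}x,\qquad \gamma_\kappa=\min_{x\ge1}g_\kappa(x),\qquad g=g_k.
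\]
Let $X=\{j/k: j\in\ZZ,\ j>k\}$. For $x\in X$ with $x\le m/k$, writing $\{x\}$ for the fractional part, we have
\begin{equation}\label{gf}
g(x)=f(x)+\frac{\{x\}(1-\{x\})}{2x}.
\end{equation}
Finally, set
\[
M_1=4k^3+4k^2+5k\qquad\text{and}\qquad M_2=8k^3+2k^2+6k.
\]
Our first result closes the gap in Theorem~\ref{old}.

\begin{theorem}\label{large}
For all $k\ge1$ and $m>M_2$ the over-exponent exists, and
\[
\bar\eta_{k,m}=\frac1{\gamma_k}=\frac1{\min_{x\in X}g(x)}.
\]
\end{theorem}

The minimum is often attained at a non-integer, and then the conjecture is false.

\begin{cor}\label{false}
For every $k\ge2$, the set of $m$ with $\bar\eta_{k,m}>1/f(\ell_{k,m})$ has natural density $(k^2-k)/(k^2+1)$.
\end{cor}

Next we consider all $m$. Regard $\ZZ$ as an infinite $m$-path, in which distinct integers are adjacent if they differ by at most $m$. For a finite set $S\subset\ZZ$ let $e(S)$ be the number of edges it spans. Its \emph{excess} is
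\[
\ex_\tau(S)=e(S)-\tau(|S|-1).
\]
A set is \emph{$\tau$-sparse} if none of its nonempty finite subsets has positive excess, and a coloring is $\tau$-sparse if all its color classes are. It is enough to check connected subsets.

For $L>m$ let $\theta(L)$ be the least $\tau$ such that $[L]$ has a $\tau$-sparse coloring with $k+1$ colors. This sequence is nondecreasing and lies in $[1,m]$. Let $\theta_{k,m}$ be its limit.

\begin{theorem}\label{exists}
Let $m>k\ge1$. If $\theta(L)=\theta_{k,m}$ for some $L$, then $d_{k,m}(n)=n^{-1/\theta_{k,m}}$. Otherwise $\bar\eta_{k,m}=1/\theta_{k,m}$.
\end{theorem}

To evaluate $\theta_{k,m}$, put
\[
h(x)=\max\{g(x),\lceil x\rceil/2\},\qquad \Theta_{k,m}=\min_{x\in X}h(x),
\]
and let $s_{k,m}$ be the least value of $\lceil x\rceil$ among the minimizers of $h$ in $X$. Thus $s_{k,m}\le2\Theta_{k,m}$.

\begin{theorem}\label{formula}
For all $m>k\ge1$ we have $\Theta_{k,m}\le\theta_{k,m}<\Theta_{k,m}+\frac18$. If $k\le2$, or $m\le M_1$, or $m>M_2$, then $\theta_{k,m}=\Theta_{k,m}$, and
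\begin{enumerate}
\item[(a)] $d_{k,m}(n)=n^{-1/\Theta_{k,m}}$ when $s_{k,m}=2\Theta_{k,m}$;
\item[(b)] $\bar\eta_{k,m}=1/\Theta_{k,m}$ when $s_{k,m}<2\Theta_{k,m}$.
\end{enumerate}
Moreover, for $m\le M_1$ the integer $s_{k,m}$ is itself a minimizer of $h$.
\end{theorem}

In particular, the case $k=2$ is now complete. Table~\ref{tab} lists the eight values of $m$ singled out as open in~\cite{ADR2}, followed by the first value for which no integer minimizes $h$.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c||c|c|c|c|c|c|c|c|c|}\hline
$m$&19&22&27&29&31&33&44&46&59\\\hline\hline
$\theta_{2,m}$&$\frac{17}4$&$5$&$6$&$\frac{13}2$&$7$&$\frac{15}2$&$10$&$\frac{21}2$&$\frac{718}{53}$\\\hline
case&(b)&(a)&(a)&(a)&(a)&(a)&(a)&(a)&(b)\\\hline
\end{tabular}
\medskip
\caption{Some new values for $k=2$.}\label{tab}
\end{table}

For $k\ge3$ and $M_1<m\le M_2$ we have no general closed formula. The formula of Theorem~\ref{formula} does not extend to this whole range.

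\begin{prop}\label{exception}
We have $\theta_{3,185}>\Theta_{3,185}=2605/88$.
\end{prop}

An over-exponent describes only the limit $\eps\to0$. For a fixed $\eps$, the values of $\mu$ in the two statements of~\cite{ADR2} are far apart, as one is linear in $\eps$ and the other comes from the Regularity Lemma. Our last result gives the exact exponent.

\begin{theorem}\label{fixed}
Let $m>M_2$ and let $\eps>0$ be sufficiently small. Put $\alpha=\frac k{k+1}+\eps$ and $\kappa=\alpha/(1-\alpha)$. Then $n^{-1/\gamma_\kappa+\mu}$ suffices at $\eps$ for every $\mu>0$, while $\frac12n^{-1/\gamma_\kappa}$ fails at $\eps$.
\end{theorem}

Our 1-statements modify the \emph{braids} of~\cite{ADRRS} by mixing cliques of two sizes, arranged as in a balanced (Sturmian) word. The embedding uses the Regularity Lemma and the absorbing method of R\"odl, Ruci\'nski, and Szemer\'edi~\cite{RRS}. For the 0-statements we follow~\cite{AR,ADR2} in counting the edges within a single color class. The count itself is new, and it is based on the classical first-fit coloring of interval graphs.

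\section{Upper bound machinery}

\subsection{From colorings to powers of cycles}

The bichromatic edges of a colored $m$-path will be found in $G$, and the monochromatic ones in $G(n,p)$. The surplus $\eps n$ in the degrees allows us to use an additional color, $0$, at a small rate.

\begin{theorem}\label{embed}
Let $\eps>0$ and $\tau\ge1$. Let $\chi\colon\ZZ\to\{0,1,\dots,k+1\}$ be a periodic $\tau$-sparse coloring whose monochromatic components are finite. Suppose that color $0$ has density less than $(k+1)\eps$ and is absent from some interval of length $2m$. Then $Cn^{-1/\tau}$ suffices at $\eps$ for some constant $C$.
\end{theorem}

\begin{proof}
Let $\alpha=\frac k{k+1}+\eps$, let $\sigma_c$ be the density of color $c$, and let $\beta=(1-\sigma_0)/(k+1)$. Then $1-\alpha<\beta$. We call the integers \emph{positions}.

We may assume that color $0$ is absent from $(-m,m]$. Choose a period $T\ge4m$ such that all monochromatic components have diameter less than $T-m$. The $j$-th \emph{tile} is the interval $((j-1)T,jT]$. The \emph{batch} $B_j$ is the union of the monochromatic components whose least element lies in tile $j$. It has $T$ elements, all in tiles $j$ and $j+1$. Every edge leaving $B_j$ is bichromatic and ends in $B_{j-1}\cup B_{j+1}$.

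Choose constants
\[
1/C\ll\xi\ll\rho\ll\zeta\ll d\ll\eps,\ \beta-(1-\alpha),\ 1/T,
\]
and let $p=Cn^{-1/\tau}$. The degree form of the Regularity Lemma~\cite{KS} gives a partition $V_0,V_1,\dots,V_t$ of $V(G)$ with $|V_0|\le\xi n$, $|V_1|=\dots=|V_t|=s$, and $t$ bounded in terms of $\xi$. The graph $\cR$ on $[t]$ formed by the $\xi$-regular pairs of density at least $d$ has minimum degree at least $(\alpha-2d)t$.

A vertex $v$ of $G$ \emph{sees} cluster $i$ if it has at least $ds$ neighbors in $V_i$. Every vertex sees at least $(\alpha-2d)t$ clusters. Any $k+1$ subsets of $[t]$ of this size have at least $\eps t$ common elements.

A \emph{frame} is an ordered clique $K=(K_0,K_1,\dots,K_{k+1})$ in $\cR$. Two frames are \emph{close} if they differ in at most one of the coordinates $1,\dots,k+1$. Part (c) below is a weighted fractional tiling statement in the spirit of Koml\'os~\cite{Kom}.

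\begin{claim}\label{frames}
\begin{enumerate}
\item[(a)] Any two frames are joined by a sequence of frames in which consecutive ones are close.
\item[(b)] Given $v\in V(G)$ and fewer than $\eps t$ clusters, there is a frame $K$ avoiding these clusters such that $v$ sees $K_1,\dots,K_{k+1}$.
\item[(c)] If $(1-d)s\le a_i\le s$ for all $i\in[t]$, then there are reals $y_K\ge0$, indexed by frames, with $\sum_Ky_K\sum_{c:K_c=i}\sigma_c=a_i$ for all $i$.
\end{enumerate}
\end{claim}

\begin{proof}
(a) We show by induction on $q$ that if any $q$ vertices of a graph have a common neighbor, then its ordered $q$-cliques are connected by changes of one coordinate. This is trivial for $q=1$. For $q\ge2$, cliques with the same first vertex $u$ are connected, by induction applied to the neighborhood of $u$. Every edge $uu'$ lies in a clique of order $q+1$, so a single change leads from some clique starting with $u$ to one starting with $u'$. The graph is connected, so the assertion follows. Now take $q=k+1$ and extend each clique by a common neighbor $K_0$.

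(b) Choose $K_1,\dots,K_{k+1},K_0$ greedily in this order. Each choice is subject to at most $k+1$ conditions of being seen or adjacent.

(c) By Farkas' lemma, given reals $w(i)$ with $\sum_ia_iw(i)<0$, it is enough to find a frame with $\sum_c\sigma_cw(K_c)<0$. Represent the clusters, in order of increasing $w$, by consecutive subintervals of $[0,1)$ with lengths proportional to $a_i$. Then $w$ becomes a nondecreasing step function with negative integral. The non-neighbors of any cluster, itself included, occupy length less than $\beta$.

Choose $K_1,\dots,K_{k+1},K_0$ in this order, each time taking the leftmost common neighbor of the earlier choices. The $j$-th choice begins at or before $(j-1)\beta$. Hence
\[
\beta\sum_{c=1}^{k+1}w(K_c)+\sigma_0w(K_0)\le\int_0^1w<0.
\]
The left side is the average of $\sum_c\sigma_cw(K_c)$ over all reorderings of $K_1,\dots,K_{k+1}$, so one of them works.
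\end{proof}

A \emph{plan} assigns frames to tiles so that consecutive tiles get close frames. A position $u$ in a tile with frame $K$ is assigned the cluster $V(u)=V_{K_{\chi(u)}}$. Color $0$ does not occur among the $2m$ positions around a tile boundary. Therefore the clusters at the ends of any bichromatic edge are adjacent in $\cR$.

\begin{claim}\label{step}
A.a.s.\ the following holds for every plan, every $j$, and all sets $Y_u\subset V(u)$ with $|Y_u|\ge\sqrt\xi s$, where $u\in B_{j-1}\cup B_j\cup B_{j+1}$. There is an embedding of the graph spanned by $B_j$ into $G\cup G(n,p)$ that sends each $u$ into $Y_u$ and has this property: for each $w\in B_{j-1}\cup B_{j+1}$, at least $(d/2)^{2m}|Y_w|$ vertices of $Y_w$ are adjacent in $G$ to the images of all neighbors of $w$ in $B_j$.
\end{claim}

\begin{proof}
By periodicity we may take $j=1$, which leaves $2^{O(Tn)}$ choices of clusters and sets. Fix one, and ignore the monochromatic edges for the moment. Embed the positions of $B_1$ one at a time. For each unembedded position $w$, keep the set of vertices of $Y_w$ adjacent to the images of its embedded neighbors, and insist that each such neighbor preserves at least a $d/2$ fraction of this set. Each step then has at least $(d/2)^{2m}\sqrt\xi s$ candidates. Regularity and injectivity exclude at most $2m\xi s+T$ of them. So we obtain at least $c_1n^T$ suitable maps, where $c_1>0$ does not depend on $C$.

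Let $F$ be the graph of monochromatic edges in $B_1$. The expected number of our maps that send $F$ into $G(n,p)$ is $E\ge c_1n^Tp^{e_F}$. Every subgraph $H\subset F$ with at least one edge satisfies $e_H\le\tau(v_H-1)$, so $n^{v_H}p^{e_H}\ge Cn$. Thus the sum of the joint probabilities, over ordered pairs of maps whose copies of $F$ share an edge, is $\overline\Delta=O(n^{2T}p^{2e_F}/(Cn))$. By Janson's inequality~\cite[Theorem 2.14]{JLR}, no map succeeds with probability at most $\exp(-E^2/(2\overline\Delta))\le\exp(-c_2Cn)$, where $c_2>0$ does not depend on $C$. A union bound completes the proof.
\end{proof}

Assume the conclusion of Claim~\ref{step}. By random sampling, fix $Z\subset V(G)\setminus V_0$ that contains a $\zeta$ fraction, up to an error $o(n)$, of every $V_i$ and every $N(v)\cap V_i$.

Each tile will be declared \emph{inner} or \emph{outer}. The \emph{target} of a position $u$ is $V(u)\cap Z$ in an inner tile and $V(u)\setminus Z$ in an outer one. A \emph{slot} for a vertex $v$ is a pair of consecutive tiles with a common frame $K$ such that $v$ sees $K_1,\dots,K_{k+1}$. In a slot, the targets of the middle $2m$ positions are further intersected with $N(v)$.

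For $\varphi\in\{\zeta,\rho\}$, any $2\varphi n$ vertices can be given slots so that each cluster receives at most $\sqrt\varphi s+2T$ positions. Indeed, at any time at most $5T\sqrt\varphi\,t<\eps t$ clusters have received $\sqrt\varphi s$ positions, and Claim~\ref{frames}(b) lets us avoid them.

The plan begins with two inner tiles, numbered $0$ and $1$, and continues in three stages. Within a stage we group the tiles by frame. By Claim~\ref{frames}(a), all passages between frames take $O(1)$ additional tiles, which are outer in the first two stages and inner in the third.

\smallskip
\noindent\emph{Stage 1.} Give each vertex of $Z$ a slot made of outer tiles.

\smallskip
\noindent\emph{Stage 2.} Let $a_i$ be $|V_i\setminus Z|$ minus the number of positions assigned to $V_i$ in these slots. Apply Claim~\ref{frames}(c), and use each frame $K$ for $\lfloor(1-\rho)y_K/T\rfloor$ outer tiles. This leaves room for $\rho a_i+O(1)$ unused vertices in $V_i\setminus Z$. Append two inner tiles.

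\smallskip
\noindent\emph{Stage 3.} This stage is planned only after all outer positions have been embedded. The set $W$ of vertices outside $Z$ that are then unused has size at most $2\rho n$. Give each vertex of $W$ a slot made of inner tiles. Then return to the frame of tile $0$, and identify the last tile, number $N$, with tile $0$.

\smallskip
We embed $B_1,B_2,\dots,B_N=B_0$ in turn by Claim~\ref{step}. In the first step all sets $Y_u$ are the targets. After it, for each $w\in B_0$ we \emph{reserve} $\lceil\rho s\rceil$ unused vertices of its target that are adjacent to the images of its neighbors in $B_1$. The reserved vertices lie in $Z$, and only $B_N$ may use them.

When embedding $B_j$ with $1<j<N$, we take $Y_w$, for $w\in B_{j+1}$, to be the unused and unreserved part of the target of $w$, or the reserved set of $w$ if $j+1=N$. This set has at least $\rho s/2$ elements:
\begin{itemize}
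\item an unrestricted outer target retains at least $\rho a_i-O(1)$ unused vertices;
\item a restricted outer target has size at least $ds/2$, and it is needed only while at most $\sqrt\zeta s+O(1)$ vertices of its cluster are used;
\item an inner target has size at least $\zeta ds/2$, of which at most $2\sqrt\rho s$ are ever used or reserved.
\end{itemize}
After $B_j$ is embedded, at least $(d/2)^{2m}\rho s/2-T\ge\sqrt\xi s$ unused vertices of $Y_w$ remain adjacent to the images of the neighbors of $w$ in $B_j$. They form the set $Y_w$ in the next step. For batches already embedded, the sets in Claim~\ref{step} are chosen arbitrarily.

The result is an $m$-cycle covering all vertices outside $Z\cup W$. Each uncovered vertex is adjacent to the middle $2m$ vertices of its own slot. Inserting it at the center of that slot yields a spanning $m$-cycle.
\end{proof}

\subsection{Cuts}\label{cuts}

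Let $M=(2k+3)m$, and suppose that color $0$ is absent from $(a,a+M]$. To \emph{cut at $a$} is to recolor with $0$, for each $i\in[k+1]$, the positions of color $i$ in $I_i=(a+(2i-1)m,a+2im]$. Afterwards no edge of color $i$ jumps over $I_i$. The positions recolored in $I_i$ are not adjacent to any other position of color $0$. So every new monochromatic component lies inside an old one, and cutting preserves $\tau$-sparseness.

\begin{cor}\label{one}
For every $\eps>0$ there are $L$ and $C$ such that $Cn^{-1/\theta(L)}$ suffices at $\eps$.
\end{cor}

\begin{proof}
Let $\psi$ be a $\theta(L)$-sparse coloring of $[L]$ with colors $1,\dots,k+1$. If $L$ is large, the pigeonhole principle gives $a$ and $T>\max\{m/\eps,M+2m\}$ such that $\psi$ reads the same on $(a,a+M]$ and $(a+T,a+T+M]$. Extend the restriction of $\psi$ to $(a,a+T]$ periodically, and cut at every point of $a+T\ZZ$. Each monochromatic component is now a translate of a $\psi$-monochromatic subset of $(a,a+T+M]$. Color $0$ has density at most $(k+1)m/T$, so Theorem~\ref{embed} applies with $\tau=\theta(L)$.
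\end{proof}

\subsection{Uneven braids and their densities}

Let $r\ge0$ be an integer. Suppose that $A$ is a union of intervals, called \emph{blocks}, each of size between $\max\{2r,1\}$ and $m+1$, with at least $m-r$ integers between consecutive blocks. Then every block is a clique, only consecutive blocks can be joined by edges, and every element has at most $r$ neighbors outside its block. Two blocks separated by exactly $m-r$ integers are joined by $\binom{r+1}2$ edges.

\begin{lemma}\label{braid}
If $\ex_\tau(S)\le0$ for every union $S$ of consecutive blocks, then $A$ is $\tau$-sparse. If all these excesses are negative, then every finite subset of $A$ is $\tau'$-sparse for some $\tau'<\tau$.
\end{lemma}

\begin{proof}
Suppose that some subset has positive excess. Choose such a set $S$ meeting as few blocks as possible and, subject to this, as large as possible. A block of size $z\ge2$ has $z\le2\tau$, so its subsets have nonpositive excess. Hence $S$ meets at least two blocks, and by minimality these are consecutive.

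Suppose that $S$ contains exactly $i$ elements of a block of size $z$, where $0<i<z$. Removing them makes the excess nonpositive, so $\binom i2+ir>\tau i$. Thus $z+i-1\ge2r+i-1>2\tau$. Adding the rest of the block then increases the excess by at least $(z-i)\bigl(\frac{z+i-1}2-\tau\bigr)>0$, contrary to the choice of $S$. So $S$ is a union of consecutive blocks, a contradiction.

For the second part, apply the first to finitely many blocks with $\tau'$ close to $\tau$.
\end{proof}

Let $x>1$ and $y\ge kx$ be rationals, at least one of which is an integer. Put
\[
x_j=\lfloor(j+1)x\rfloor-\lfloor jx\rfloor,\qquad y_j=\lfloor(j+1)y\rfloor-\lfloor jy\rfloor.
\]
The periodic coloring $\chi_{x,y}$ is a concatenation of \emph{rounds} indexed by $j\in\ZZ$. Round $j$ consists of blocks of sizes $x_{j+1},\dots,x_{j+k+1}$ in colors $1,\dots,k+1$, followed by
\[
z_j=y_j-(x_{j+2}+\dots+x_{j+k+1})
\]
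positions of color $0$. Since $x$ or $y$ is an integer, $0\le z_j<y-kx+1$. In particular, color $0$ is not used when $y=kx$.

For every $i\in[k+1]$, the block of color $i$ in round $j$ has size $x_{j+i}$, and exactly $y_j$ positions separate it from the next block of that color. Thus, if $y$ is an integer, all gaps are equal even though the block sizes vary.

Suppose that $y$ is an integer, and put $\ell=\lceil x\rceil-1$, $r=(m-y)_+$, and $R=\binom{r+1}2$. Assume that $x\le m$ and $\lfloor x\rfloor\ge2r$, so that Lemma~\ref{braid} applies. A union $S$ of $t$ consecutive blocks of one color has $tx+\delta$ elements, where $|\delta|<1$. The block sizes lie in $\{\ell,\ell+1\}$, and $b$ has slope $\ell$ on $[\ell,\ell+1]$. Hence $e(S)=tb(x)+\ell\delta+(t-1)R$, that is,
\begin{equation}\label{excess}
\ex_\tau(S)=tx\bigl(g_{y/x}(x)-\tau\bigr)+(\ell-\tau)\delta+\tau-R.
\end{equation}

\subsection{The best block size}

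For all real $r$ and $\nu\ge0$,
\begin{equation}\label{young}
b(\nu)+b(r+1)\ge\nu r,\qquad\text{with equality for }\nu=\max\{\lceil r\rceil,0\}.
\end{equation}
Indeed, for integer $\nu$ this says that $\sum_{j=0}^{\nu-1}(r-j)\le\sum_{j\ge0}(r-j)_+$, and both sides are linear in $\nu$ between consecutive integers.

\begin{fact}\label{shape}
\begin{enumerate}
\item[(a)] The function $g$ increases on $[m/k,\infty)$. For every integer $\omega\ge2$, its minimum on $[1,\omega]$ is attained in $X$.
\item[(b)] Let $x\in X$ and $r=m-kx\ge0$. Then $g(x)\ge r$, and
\begin{align*}
g(x+1/k)\ge g(x)&\iff g(x)\le\lfloor x\rfloor-kr,\\
g(x-1/k)\ge g(x)&\iff g(x)\ge\lceil x\rceil-1-k(r+1).
\end{align*}
In particular, $g(x+1/k)\ge g(x)$ implies $\lfloor x\rfloor\ge2r$.
\item[(c)] Let $m>M_2$ and let $x\in X$ minimize $g$. Put $\ell=\lceil x\rceil-1$, $r=m-kx$, and $R=\binom{r+1}2$. Then $r\ge5$, $2r\le\ell\le R$, and $g(x)<\ell$.
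\end{enumerate}
\end{fact}

\begin{proof}
The function $xg(x)$ is convex, and it is linear between consecutive multiples of $1/k$. So $g$ is monotone between them. For $x\ge m/k$ we have $g(x)=b(x)/x$. Also $g(2)\le(1+g(1))/2\le g(1)$, where the last inequality is strict unless $m=k+1$. This proves (a). In (b), the first assertion is \eqref{young} with $\nu=x$. The two equivalences compare $g(x)$ with the right and left derivatives of $xg(x)$.

(c) By (a) we have $r\ge0$. If $R<\ell$, then $g(x)<\ell/2+1$, and (b) gives $\ell\le2k(r+1)+1$. Then $r(r+1)\le2\ell-2\le4k(r+1)$, so $r\le4k$ and $\ell\le8k^2+2k+1$. The last bound also holds if $R\ge\ell$ and $r\le4k$. In both cases $m\le k(\ell+1)+r\le M_2$, a contradiction.

So $R\ge\ell$ and $r>4k$. Now $R>x/2$ and $b(x)\ge x(x-1)/2$, which gives $g(x)>x/2$. Together with $g(x)\le\lfloor x\rfloor-kr$, this yields $x>2r$ and $g(x)<\ell$. Hence $\ell\ge2r$.
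\end{proof}

\section{General 0-statements}

The first lemma is the counterpart of Corollary~\ref{one}.

\begin{lemma}\label{zero}
For every $L>m$ there are $\eps,c>0$ such that $cn^{-1/\theta(L)}$ fails at $\eps$.
\end{lemma}

\begin{proof}
Let $\eps=1/(3(k+1)L)$. Obtain $G$ from $K_n$ by deleting the edges inside disjoint sets $U_1,\dots,U_{k+1}$, each of size $\lfloor(\frac1{k+1}-\eps)n\rfloor$. At most $n/(3L)+k+1$ vertices lie outside these sets. So any spanning $m$-cycle has at least $q=\lceil n/(2L)\rceil$ disjoint segments of $L$ vertices within $\bigcup_iU_i$.

The sets $U_i$ color each segment, and all monochromatic edges come from $G(n,p)$. By the definition of $\theta(L)$, each segment therefore contains a subgraph $H$ of $G(n,p)$ with $2\le v_H\le L$ and $e_H\ge\theta(L)(v_H-1)$. For $p=cn^{-1/\theta(L)}$ with $c\le1$, the expected number of such subgraphs is at most $Kcn$, where $K=K(L)$. The probability that $q$ disjoint ones exist is at most $(Kcn)^q/q!\le(2eKLc)^q$, which tends to $0$ if $c$ is small.
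\end{proof}

The next lemma is the main combinatorial ingredient. It sharpens \cite[Theorem 4.1]{AR} and the edge count in~\cite{ADR2}, and it can also take a bound on the clique number into account. Put $\gamma_\kappa(\omega)=\min_{1\le x\le\omega}g_\kappa(x)$.

\begin{lemma}\label{count}
Let $\kappa>0$ and let $\omega\ge m/(\kappa+1)$ be an integer. There is $\nu\in[0,\omega]$ such that every $A\subset[L]$ spanning no clique of order $\omega+1$ satisfies
\[
e(A)\ge\gamma_\kappa(\omega)|A|-\nu\bigl(L+m-(\kappa+1)|A|\bigr).
\]
\end{lemma}

We prove it in the next section. Here are its two applications.

\begin{cor}\label{lower}
We have $\theta_{k,m}\ge\Theta_{k,m}$. If $s_{k,m}=2\Theta_{k,m}$, then $\theta(L)\ge\Theta_{k,m}$ for all large $L$.
\end{cor}

\begin{proof}
Let $\omega$ be the order of a largest monochromatic clique in an optimal coloring of $[L]$. Then $(m+1)/(k+1)\le\omega\le m+1$, and so $\omega\ge2$. Applying Lemma~\ref{count} to a largest color class, we get
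\[
\theta(L)\ge\max\{\omega/2,\ \gamma_k(\omega)-O(1/L)\}.
\]
By Fact~\ref{shape}(a), $\max\{\omega/2,\gamma_k(\omega)\}\ge\Theta_{k,m}$. If $s_{k,m}=2\Theta_{k,m}$, then either $\omega/2\ge\Theta_{k,m}$, or $\omega<s_{k,m}$ and hence $\gamma_k(\omega)>\Theta_{k,m}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fixed}, the 0-statement]
Obtain $G$ from $K_n$ by deleting the edges inside one set $U$ of size $u=\lfloor(1-\alpha)n\rfloor$. Note that $n-(\kappa+1)u=O(1)$. By Lemma~\ref{count} with $\omega=m+1$, any spanning $m$-path has at least $\gamma_\kappa u-O(1)$ edges inside $U$. There are at most $n^u$ ways to place the vertices of $U$ along the path. For $p=\frac12n^{-1/\gamma_\kappa}$, the probability that some placement succeeds is at most $n^up^{\gamma_\kappa u-O(1)}=2^{-\gamma_\kappa u}n^{O(1)}=o(1)$.
\end{proof}

\section{Algorithm FIRST-FIT and proof of Lemma~\ref{count}}\label{ff}

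Scan $A$ from left to right. Give each $u\in A$ the least positive \emph{label} that does not occur in its \emph{window} $W_u=[u-m,u-1]$. The set $(A\cap W_u)\cup\{u\}$ is a clique, so all labels are at most $\omega$. Let $n_j$ be the number of elements with label $j$, and let $D_j$ be the sum of $|A\cap W_u|$ over these elements. Thus $e(A)=\sum_jD_j$. Put $Y=L-|A|$.

Elements with the same label differ by more than $m$, so their windows are disjoint. The window of an element with label $j$ contains all smaller labels. Hence
\begin{equation}\label{first}
n_1\ge n_2\ge\dots\ge n_\omega\qquad\text{and}\qquad D_j\ge(j-1)n_j.
\end{equation}
The windows of the elements with label $j$ lie in $[1-m,L]$, which contains $Y+m$ integers outside $A$. Hence also
\begin{equation}\label{second}
D_j\ge mn_j-(Y+m).
\end{equation}
The lemma follows by combining these bounds with suitable weights.

\begin{proof}[Proof of Lemma~\ref{count}]
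Write $\gamma=\gamma_\kappa(\omega)$. Since $m-\kappa\omega\le\omega$, we have $\gamma\le(b(\omega)+b(\omega+1))/\omega=\omega$. On $[1,\omega]\times[0,\omega]$ consider
\[
\Phi(x,\nu)=b(x)-b(\nu)+\nu(m-\kappa x)-\gamma x,
\]
which is convex in $x$ and concave in $\nu$.

For each $x$ there is $\nu$ with $\Phi(x,\nu)\ge0$. Indeed, let $r=m-\kappa x$. If $r\le\omega$, take $\nu=\max\{\lceil r\rceil,0\}$; then $\Phi=x(g_\kappa(x)-\gamma)$ by \eqref{young}. If $r>\omega$, take $\nu=x$; then $\Phi=x(r-\gamma)$. By the minimax theorem, a single $\nu\in[0,\omega]$ satisfies $\Phi(x,\nu)\ge0$ for all $x\in[1,\omega]$.

For $j\in[\omega]$ put $w_j=\min\{1,(\nu-j+1)_+\}$ and $c_j=w_jm+(1-w_j)(j-1)$. Then $\sum_jw_j=\nu$. We claim that
\begin{equation}\label{partial}
c_1+\dots+c_i\ge(\gamma+\kappa\nu)i\qquad\text{for all }i\in[\omega].
\end{equation}
If $i\ge\nu$, the left side is $b(i)-b(\nu)+\nu m$, and the claim reads $\Phi(i,\nu)\ge0$. If $i<\nu$, the left side is $im$, and the claim follows from $\Phi(\nu,\nu)=\nu(m-\kappa\nu-\gamma)\ge0$.

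Add \eqref{second} with weight $w_j$ to the second part of \eqref{first} with weight $1-w_j$, and sum over $j$. With $n_{\omega+1}=0$, summation by parts and \eqref{partial} give
\[
e(A)+\nu(Y+m)\ge\sum_jc_jn_j=\sum_i(n_i-n_{i+1})(c_1+\dots+c_i)\ge(\gamma+\kappa\nu)|A|.
\]
This is the desired inequality.
\end{proof}

\begin{rem}
Antoniuk and Reiher~\cite{AR} raise the problem of finding, up to $O(1)$, the least number of monochromatic edges in a $(k+1)$-coloring of an $m$-path on $L$ vertices, and they solve its continuous analogue. The answer is $\gamma_kL+O(1)$. For the lower bound, sum Lemma~\ref{count} with $\omega=m+1$ over the color classes. For the upper bound, use $\chi_{x,kx}$, where $x\in X$ minimizes $g$.
\end{rem}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{exists}]
If $\theta(L)$ is eventually constant, then Corollary~\ref{one} and Lemma~\ref{zero} show that $n^{-1/\theta_{k,m}}$ is the threshold. Otherwise $\theta(L)<\theta_{k,m}$ for all $L$. Then Corollary~\ref{one} provides, for each $\eps$, some $\mu>0$ such that $n^{-1/\theta_{k,m}-\mu}$ suffices. Conversely, given $\mu>0$, choose $L$ with $1/\theta(L)<1/\theta_{k,m}+\mu$ and apply Lemma~\ref{zero}.
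\end{proof}

\begin{proof}[Proof of Theorem~\ref{large}]
Let $x\in X$ minimize $g$, so that $g(x)=\gamma_k$, and consider $\chi_{x,kx}$. By Fact~\ref{shape}(c) and \eqref{excess} with $\tau=\gamma_k$, every union of consecutive blocks has excess
\begin{equation}\label{strict}
(\ell-\tau)\delta+\tau-R<\ell-R\le0.
\end{equation}
Lemma~\ref{braid} gives $\theta(L)<\gamma_k$ for all $L$. Corollary~\ref{lower} gives $\theta_{k,m}\ge\Theta_{k,m}\ge\gamma_k$. So $\theta_{k,m}=\Theta_{k,m}=\gamma_k$, and the second case of Theorem~\ref{exists} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{formula}]
Write $\Theta=\Theta_{k,m}$ and $s=s_{k,m}$. By Fact~\ref{shape}(a), $s\le\lceil m/k\rceil$. For $m>M_2$ the previous proof gives everything: a block of size $\lceil x\rceil$ has negative excess there, so $s<2\Theta$.

In view of Corollary~\ref{lower} and Theorem~\ref{exists}, the equality $\theta_{k,m}=\Theta$ and statements (a) and (b) follow whenever
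\begin{equation}\label{goal}
\theta(L)\le\Theta\ \text{ for all $L$, with strict inequality if }s<2\Theta.
\end{equation}
Put $r=(m-ks)_+$ and distinguish two cases.

\smallskip
\noindent\emph{Case 1: $g(s)\le\Theta$, that is, $s$ minimizes $h$.} If $g(s)>(s+1)/2$, then $g(s+1/k)\ge g(s)$, because otherwise $h(s+1/k)<h(s)$. So $s\ge2r$ by Fact~\ref{shape}(b). If $g(s)\le(s+1)/2$, then $r(r+1)\le2s$. This again gives $s\ge2r$, unless $(s,r)=(3,2)$.

Consider $\chi_{s,ks}$. In the exceptional case $\Theta=2$ and each color class spans the square of a path. Then $e(S)\le2|S|-3$ for all monochromatic $S$ with $|S|\ge2$, and \eqref{goal} holds. Otherwise we use \eqref{excess} with $\tau=\Theta$ and $\delta=0$. The excess is largest for $t=1$, when it equals $(s-1)(s/2-\Theta)$. So Lemma~\ref{braid} yields \eqref{goal}.

\smallskip
\noindent\emph{Case 2: $g(s)>\Theta$.} Let $x\in X$ minimize $g$ on $[1,s]$. Then $g(x)\le\Theta$, so $x$ minimizes $h$, and $s-1<x<s$ by the choice of $s$. In particular $k\ge2$.

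From $g(s)>s/2$ we get $r(r+1)>s$, so $r=m-ks>0$. The convex function $z\mapsto z(g(z)-g(s))$ is negative at $x$ and zero at $s$, so $g(s-1/k)<g(s)$. Fact~\ref{shape}(b) gives $s-1-k(r+1)>g(s)>s/2$, and therefore
\[
r(r+1)>s\ge2k(r+1)+3.
\]
Hence $r\ge2k+1$, $s\ge4k^2+4k+3$, and $m=ks+r>M_1$. So Case~1 covers all $m\le M_1$.

Since $s\ge2r$ and $g(s)>s/2$, the coloring $\chi_{s,ks}$ is $g(s)$-sparse, by \eqref{excess} and Lemma~\ref{braid}. The function $z\mapsto z(g(z)-g(x))$ vanishes at $x$ and has nonpositive left derivative there. Its slope grows by $k$ at each of the at most $k-1$ points of $X\cap[x,s)$. Its value at $s$ is therefore at most $1+\dots+(k-1)$, and
\[
\theta_{k,m}\le g(s)\le g(x)+\frac1s\binom k2<\Theta+\frac18.
\]

Finally, let $k=2$, so that $x=s-\frac12$. Since $g(s)>g(x)$, Fact~\ref{shape}(b) shows that \eqref{excess} applies to $\chi_{x,2x}$ and that $g(x)\le\ell=s-1$. Thus $g(x)\le\Theta\le\ell$. As $\delta\le\frac12$, the excess for $\tau=\Theta$ is largest when $t=1$ and $\delta=\frac12$. This is a single block of size $s$, with excess $(s-1)(s/2-\Theta)$. Lemma~\ref{braid} again yields \eqref{goal}.
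\end{proof}

\begin{proof}[Proof of Theorem~\ref{fixed}, the 1-statement]
Since $\gamma_\kappa$ is continuous in $\kappa$, it is enough to show that $Cn^{-1/\tau}$ suffices for some $C$, where $\tau=\gamma_{\kappa'}$ and $\kappa'\in(k,\kappa)$ is any rational.

The function $g_{\kappa'}$ attains its minimum at a point $x\le m$ such that $x$ or $y=\kappa'x$ is an integer. There are finitely many choices for this integer, and $\kappa'$ is close to $k$. Hence there is a minimizer $x_0\in X$ of $g$ such that $y=kx_0$ or $x=x_0$. (The point $1$ is excluded because $g(1)>g(2)$.) Let $\ell,r,R$ be the parameters of $x_0$ from Fact~\ref{shape}(c), and note that $\tau\le g(x_0)<\ell$. We check that $\chi_{x,y}$ is $\tau$-sparse.

If $y=kx_0$, then $\ell<x<x_0$, and \eqref{strict} applies unchanged to the colors $1,\dots,k+1$.

If $x=x_0$, then all blocks have size $x=\ell+1\ge11$. Write $y=kx+\varphi$, where $0<\varphi\le\frac15$. Consecutive blocks are joined by $R$ edges across a gap of length $kx$, and by $R-r$ edges across a gap of length $kx+1$. Among $t-1$ consecutive gaps, more than $(t-1)\varphi-1$ are of the second kind. Since $x\tau=b(x)+R-\varphi r$, a union of $t$ consecutive blocks has excess at most $\tau-R+(1+\varphi)r$. This is nonpositive, because $\tau\le\ell/2+R/x\le\frac35R$ and $r\le R/3$. So Lemma~\ref{braid} applies.

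In both cases $z_j\le1$, and two positions of color $0$ are separated by more than $(k+1)x-1>m$ others. Thus color $0$ spans no edge. Its density is
\[
\frac{\kappa'-k}{\kappa'+1}<\frac{\kappa-k}{\kappa+1}=(k+1)\eps.
\]
As $\eps$ is small, color $0$ is absent from some interval of length $M+2m$. Cut at the start of this interval and at its translates by all multiples of a very long period, as in Section~\ref{cuts}. All monochromatic components become finite, and the density of color $0$ stays below $(k+1)\eps$. Theorem~\ref{embed} completes the proof.
\end{proof}

\section{Open questions}

$\mathbf1.$ For $k\ge3$ and $M_1<m\le M_2$, Theorem~\ref{exists} characterizes the exponent, but in general we can evaluate $\theta_{k,m}$ only to within $\frac18$. The proof of Proposition~\ref{exception} shows that, besides cliques and long braids, subgraphs made of a few blocks matter in this range. What is $\theta_{k,m}$ there? Is it always rational?

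\medskip
$\mathbf2.$ The proof of the 0-statement in Theorem~\ref{fixed} works for every $\alpha\in(0,1)$ and $m>\kappa$. Is $1/\gamma_\kappa$ the correct exponent for every $\alpha\ge\frac12$ and all $m\ge m_0(\alpha)$? This would include the case $\eps=0$ asked about in~\cite{ADR2}. Theorem~\ref{embed} does not reach that far, because the natural colorings then use all their colors in every round.

\appendix
\section{Remaining proofs}

\begin{proof}[Proof of Corollary~\ref{false}]
Write $\lambda=\lambda_{k,m}$. We have $f(x)=f(\lambda)+(k^2+1)(x-\lambda)^2/(2x)$. By \eqref{gf}, Fact~\ref{shape}(a), and the convexity of $f$, the minimum of $g$ is attained in $X\cap[\lfloor\lambda\rfloor,\lceil\lambda\rceil]$ when $m$ is large. On this set, as $m\to\infty$,
\[
2\lambda\bigl(g(x)-f(\lambda)\bigr)=(k^2+1)(x-\lambda)^2+\{x\}(1-\{x\})+o(1).
\]
Let $u$ be the distance from $\lambda$ to the nearest integer. Moving from this integer by $j/k$ towards $\lambda$, where $j\in[k]$, changes the main term by
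\[
\frac jk\bigl(kj+1-2(k^2+1)u\bigr).
\]
Put $u_0=(k+1)/(2k^2+2)$. Then $\gamma_k<f(\ell_{k,m})$ if $u>u_0+o(1)$, and $\gamma_k=f(\ell_{k,m})$ if $u<u_0-o(1)$. Since $\lambda=(m+\frac12)/\sqrt{k^2+1}+o(1)$ and $\sqrt{k^2+1}$ is irrational, $u$ is equidistributed in $[0,\frac12]$. By Theorem~\ref{large}, the required density is $1-2u_0=(k^2-k)/(k^2+1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{exception}]
Let $k=3$ and $m=185$. At $x=176/3$ we have $r=9$ and $28<g(x)=2605/88<31$. By Fact~\ref{shape}(b) and the convexity of $xg(x)$, this point minimizes $g$. Since $g(x)>59/2$, we get $\Theta:=\Theta_{3,185}=2605/88$.

Suppose that $\theta_{3,185}=\Theta$. Then for every $L$ there is a $\Theta$-sparse set $A\subset[L]$ with $|A|\ge L/4$. It spans no $K_{60}$. Run the argument of Section~\ref{ff} with $\kappa=3$, $\omega=59$, and $\nu=(58-\Theta)/3\in(9,10)$. The function $\Phi(\cdot,\nu)$ vanishes on $[58,59]$ and is positive on $[1,58)$, so \eqref{partial} is strict for $i\le57$.

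As $e(A)\le\Theta|A|$, all inequalities used with positive weight are tight up to $O(1)$. Thus $n_1-n_{58}=O(1)$. Since $0<w_{10}<1$, both bounds on $D_{10}$ are tight up to $O(1)$. Let $u_1<u_2<\cdots$ be the elements with label $10$. Apart from $O(1)$ exceptions, it follows that
\begin{itemize}
\item each window $W_{u_i}$ contains exactly nine elements of $A$;
\item these windows cover $[L]\setminus A$;
\item these windows cover the elements with labels $1,\dots,9$.
\end{itemize}
So for all but $O(1)$ indices $i$, which we call \emph{typical}, $|A\cap W_{u_i}|=9$ and the interval $J_i=[u_i,u_{i+1}-m)$ is a subset of $A$ with no label below $10$.

For typical $i$ let $Q_i=(A\cap W_{u_i})\cup J_i$. The last element of $J_i$ has earlier neighbors with labels $1,\dots,9$, and these must be the nine elements of $A\cap W_{u_i}$. Hence $Q_i$ is a clique, and $|Q_i|\le59$.

Since $A$ contains no $60$ consecutive integers, the sets $Q_i$ cover all but $O(1)$ elements of $A$. Each typical window contains $176$ integers outside $A$, so $|A|\ge Y/3\ge176n_{10}/3-O(1)$. Therefore at least $2n_{10}/3-O(1)$ typical indices have $|Q_i|=59$. For large $L$, two of them are consecutive, say $i$ and $i+1$.

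The $j$-th largest element of $A\cap W_{u_{i+1}}$ is at most $u_{i+1}-j$, so it has at least $j$ neighbors in $J_i$. Consequently,
\[
e(Q_i\cup Q_{i+1})\ge2\binom{59}2+45=3467>117\,\Theta.
\]
As $|Q_i\cup Q_{i+1}|=118$, this contradicts the sparseness of $A$.
\end{proof}

\end{document}
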